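\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MWL}{\mathbf{MWL}}
\newcommand{\EM}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sph}{\mathbf{1}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\slice}{\mathsf{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Gr}{\mathrm{Gr}}
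\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Slices of special linear algebraic cobordism via a telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandy, R\"ondigs and Zolotarev determined the slices of the special linear algebraic cobordism spectrum $\MSL$ over a field, away from the characteristic. We give a simpler proof of their theorem. Its main step is that $\MSL/\eta$ has the same slices as the telescope of one explicit self-map of $\MGL$, which is checked by a calculation with a derivation of a polynomial ring. The geometric theory of $c_1$-spherical algebraic cobordism is not needed, and the required Conner--Floyd homology groups are computed directly from Lazard's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's slice filtration \cite{Voe} breaks a motivic spectrum into modules over motivic cohomology. Knowing these modules is the starting point for computations with the slice spectral sequence, such as those for the sphere in \cite{RSO}. The basic example is algebraic cobordism $\MGL$. Away from the characteristic, its slices are described by the Lazard ring, by work of Hopkins--Morel, Hoyois \cite{Hoy} and Spitzweck \cite{Spi}.

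For the special linear algebraic cobordism spectrum $\MSL$ of Panin and Walter \cite{PW}, the lowest slices were found by Nandy \cite{Nan}. The complete answer is the following main theorem of Nandy, R\"ondigs and Zolotarev \cite{NRZ}.

\begin{theoremintr}\label{thm:A}
Let $F$ be any field, $e$ its exponential characteristic, and $\Lambda=\Z[1/e]$. For every integer $q$ there is an isomorphism of $\EM\Lambda$-modules
\[
\slice_q(\MSL[1/e])\cong \Sigma^{2q,q}\EM\Lambda^{p(q)-p(q-1)}\oplus\bigoplus_{0\leq n<q/2}\Sigma^{q+2n,q}\EM(\Lambda/2)^{p(\lfloor n/2\rfloor)},
\]
where $p(m)$ is the number of partitions of $m$, and $p(m)=0$ for $m<0$.
\end{theoremintr}

The proof in \cite{NRZ} rests on Zolotarev's $c_1$-spherical Thom spectrum $\MWL$ \cite{Zol}. It needs the equivalence $\MWL\cong\MSL/\eta$, a cofiber sequence $\MWL\to\MGL\xrightarrow{\Delta}\Sigma^{4,2}\MGL$, and the comparison of two motivic operations with their topological counterparts. From topology it takes the surjectivity of $\Delta$ on coefficients and the homology computation of Conner and Floyd \cite{CF}.

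We prove Theorem \ref{thm:A} without any of these inputs. Everything is expressed through the derivation $Db_i=b_{i-1}$ of the ring $\Lambda[b_1,b_2,\dots]$, the motivic homology of $\MGL$. By the Gysin sequence, the homology of $\MSL$ is $\ker D$, so that of $\MSL/\eta$ is $\ker D^2$. The operator
\[ \Theta=1-2b_1D+3b_2D^2-4b_3D^3+\cdots \]
takes values in $\ker D^2$, is invertible there, and is induced by a self-map of $\MGL$. Hence $\MSL/\eta$ has the same motivic homology, and therefore the same slices, as the telescope of this self-map. The slices of the telescope are read off from those of $\MGL$, and a long exact sequence leads back to $\MSL$. This is carried out in Section \ref{sec:slices}. Section \ref{sec:CF} computes the resulting groups. It can be skipped by a reader who prefers to quote \cite{CF}, as is done in \cite{NRZ}.

Several ideas come from earlier work. The self-map is a variant of Stong's projection in complex cobordism \cite{Sto}, in the form given by Chernykh and Panov \cite[\S 2]{CP}. Smash products of $\MSL$ with projective spaces were studied in \cite{Nan}, and a motivic splitting of $\MWL$ off $\MGL$ is announced in the introduction of \cite{Zol}. The exact sequence in \S\ref{sec:passage} is the argument of \cite[\S 3.2]{NRZ}, run on homotopy groups. Section \ref{sec:CF} follows the plan of Conner--Floyd and Stong (see \cite[\S 6]{CLP}), with explicit generators supplied by $\Theta$. The applications to Milnor--Witt stems and the rational decomposition obtained in \cite{NRZ} are not treated here.

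\subsection*{Notation and terminology}
We work in the stable motivic homotopy category over $F$. From now on all spectra are $\Lambda$-localized, and this is omitted from the notation. The Eilenberg--MacLane spectrum of a $\Lambda$-module $A$ is $\EM A$. Degree $n$ in a graded module corresponds to motivic bidegree $(2n,n)$. For a spectrum $\EE$ we put
\[ h_n(\EE)=\pi_{2n,n}(\EM\Lambda\wedge\EE),\qquad \sigma_n(\EE)=\pi_{2n,n}\slice_n(\EE). \]

\section{Slice functors and the Lazard ring}

This section lists the standard facts that we use and introduces the operators $D$ and $\Theta$.

\subsection{The slice functors}
The functor $\slice_q$ is an exact functor to $\EM\Lambda$-modules. It commutes with colimits, vanishes on $(q+1)$-effective spectra, and satisfies $\slice_q\Sigma^{2,1}\cong\Sigma^{2,1}\slice_{q-1}$. The unit $\sph\to\EM\Lambda$ is the canonical map $\sph\to\slice_0(\sph)$. See \cite[\S 2]{RSO} and \cite[Corollary 4.5]{Spi}. The groups $\pi_{2n,n}\EM\Lambda$ and $\pi_{n,0}\EM\Lambda$ are $\Lambda$ for $n=0$ and vanish otherwise.

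Call an $\EM\Lambda$-module \emph{split} if it is a direct sum of modules $\Sigma^{2n,n}\EM\Lambda$. By the vanishing just recalled, $\pi_{2*,*}$ is an equivalence from the homotopy category of split modules to the category of graded free $\Lambda$-modules.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item If a map of effective spectra becomes an isomorphism after smashing with $\EM\Lambda$, then it induces an isomorphism on all slices.
\item Let $\varphi$ be an endomorphism of a split module $M$. Suppose that $\pi_{2*,*}M=A\oplus A'$, where $\varphi$ restricts to an automorphism of $A$ and kills $A'$. Then the summand of $M$ corresponding to $A$ maps isomorphically to the telescope $\operatorname{colim}(M\xrightarrow{\varphi}M\xrightarrow{\varphi}\cdots)$.
\item If $N$ lies in the localizing subcategory of $\EM\Lambda$-modules generated by $\Sigma^{2q,q}\EM\Lambda$, then $N\cong\bigoplus_i\Sigma^{i,q}\EM(\pi_{i,q}N)$.
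\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be the cofiber, and let $I$ be the fiber of $\sph\to\EM\Lambda$, which is $1$-effective. Since $\EM\Lambda\wedge C=0$, we have $C\cong I^{\wedge n}\wedge C$ for all $n$. So $C$ is $n$-effective for all $n$, and its slices vanish.

(2) The map $\varphi$ is the direct sum of an automorphism and a zero map.

(3) A two-term free resolution of $\pi_{i,q}N$ gives a map $\Sigma^{i,q}\EM(\pi_{i,q}N)\to N$ that is bijective on $\pi_{i,q}$. The cofiber of the sum of these maps has $\pi_{*,q}=0$ and lies in the same subcategory, so it is zero.
\end{proof}

\subsection{Algebraic cobordism}\label{sec:MGL}
Let $\gamma_n$ be the tautological bundle on the infinite Grassmannian $\Gr_n$, and let $\gamma_n^{\SL}$ be its pullback to the complement of the zero section in $\det\gamma_n$. Then
\[ \MGL=\operatorname{colim}_n\Sigma^{-2n,-n}\Th(\gamma_n),\qquad \MSL=\operatorname{colim}_n\Sigma^{-2n,-n}\Th(\gamma^{\SL}_n), \]
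and both spectra are effective. Let $z$ and $u$ be the first Chern classes of $\gamma_1$ on $\Gr_1=\PP^\infty$ in motivic cohomology and in $\MGL$-cohomology, respectively.

We use Thom isomorphisms and the following calculus of oriented theories; see \cite[\S 6]{NSO} and \cite[\S 6.1]{Hoy}. The module $\EM\Lambda\wedge\PP^\infty_+$ is split, with basis $\beta_k$ dual to the powers $z^k$. The module $\EM\Lambda\wedge\MGL$ is split, and
\[ B:=h_*(\MGL)=\Lambda[b_1,b_2,\dots], \]
where $b_i$ is the image of $\beta_{i+1}$ under $u\colon\Sigma^{-2,-1}\PP^\infty\to\MGL$, and $b_0=1$. In $\EM\Lambda\wedge\MGL$-cohomology one has
\[ u=f(z):=\sum_{i\geq0}b_iz^{i+1}. \]
Thus the formal group law $G(u,v)$ of $\MGL$ has Hurewicz image $f(f^{-1}(u)+f^{-1}(v))$.

Let $L$ be the Lazard ring tensored with $\Lambda$. For $x\in B_n$ let $\mu(x)$ be the coefficient of $b_n$ in $x$. Lazard's theorem \cite[Part II, \S 7]{Ada} states that the composite $L\to\pi_{2*,*}\MGL\to B$ is injective and rationally bijective, and that $L$ is polynomial with one generator in each positive degree. We regard $L$ as a subring of $B$. For $e\neq2$, the theorem also says that elements $a_n\in L_n$, $n\geq1$, are polynomial generators of $L_{(2)}$ exactly when the $2$-adic valuations satisfy
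\begin{equation}\label{eq:lazard}
v_2(\mu(a_n))=\begin{cases}1&\text{if $n+1$ is a power of $2$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Our main input, which is also used in \cite{NRZ}, is the following.

\begin{theorem}[Hopkins--Morel, Hoyois, Spitzweck; {\cite[Theorem 7.12]{Hoy}, \cite[4.7]{Spi}}]\label{thm:MGL}
The map $L_q\to\pi_{2q,q}\MGL\to\sigma_q(\MGL)$ induces an isomorphism of $\EM\Lambda$-modules $\Sigma^{2q,q}\EM L_q\cong\slice_q(\MGL)$.
\end{theorem}

The natural map $\pi_{2q,q}\to\sigma_q$ appearing here is bijective on split modules. So if $\EM\Lambda\wedge\EE$ is split, there is a \emph{Hurewicz map}
\begin{equation}\label{eq:hur}
\sigma_q(\EE)\to\sigma_q(\EM\Lambda\wedge\EE)\cong h_q(\EE),
\end{equation}
natural in $\EE$ and compatible with $\Sigma^{2,1}$. For $\EE=\MGL$ it is the inclusion $L_q\subset B_q$.

\subsection{Two operators on a polynomial ring}
Let $D$ be the derivation of $B$ with $Db_i=b_{i-1}$ for $i\geq1$. It lowers degrees by one, so the formula
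\[ \Theta x=\sum_{k\geq0}(-1)^k(k+1)\,b_k\,D^kx \]
defines a degree-preserving linear map $\Theta\colon B\to B$.

\begin{lemma}\label{lem:operators}
The map $D$ is surjective. The map $\Theta$ takes values in $\ker D^2$ and restricts to an involution of $\ker D^2$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $D\bigl(\sum_k(-1)^kb_{k+1}D^kx\bigr)=x$. For integers $\lambda_k$ it also gives
\[ D\sum_{k\geq0}\lambda_kb_kD^kx=\sum_{k\geq0}(\lambda_k+\lambda_{k+1})b_kD^{k+1}x. \]
Applying this twice, we get
\begin{equation}\label{eq:DTheta}
D\Theta x=\sum_{k\geq0}(-1)^{k+1}b_kD^{k+1}x,\qquad D^2\Theta x=0.
\end{equation}
If $D^2x=0$, then $\Theta x=x-2b_1Dx$ and $D\Theta x=-Dx$. Hence $\Theta^2x=x$.
\end{proof}

In particular $\Theta^3=\Theta$. Writing $x=\Theta^2x+(x-\Theta^2x)$, we see that every $\Theta$-stable graded submodule $A\subset B$ decomposes as
\begin{equation}\label{eq:decomp}
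A=(A\cap\ker D^2)\oplus(A\cap\ker\Theta),
\end{equation}
and that $\Theta$ is an automorphism of the first summand.

\begin{notation}
Put $W=L\cap\ker D^2$. Each $W_n$ is a finitely generated free $\Lambda$-module.
\end{notation}

\section{Slices of \texorpdfstring{$\MSL/\eta$ and $\MSL$}{MSL/eta and MSL}}\label{sec:slices}

In this section we express the slices of $\MSL$ in terms of $W$ and $D$. Put $\V=\MSL\wedge\Sigma^{-2,-1}\PP^2$. The inclusion $\PP^1\subset\PP^2$ gives a cofiber sequence
\begin{equation}\label{eq:cofiber}
\MSL\to\V\to\Sigma^{2,1}\MSL.
\end{equation}
Since $\PP^2$ is the cone of the Hopf map, $\V$ is $\MSL/\eta$, but only \eqref{eq:cofiber} will be used. Consider the composites
\[ \delta\colon\V\to\Sigma^{2,1}\MSL\to\Sigma^{2,1}\V,\qquad j\colon\V\to\MGL\wedge\MGL\to\MGL, \]
where $j$ is the product of the forgetful map and $u$.

\subsection{Motivic homology}
Let $\psi\colon\MGL\to\MGL\wedge\PP^\infty_+$ be the Thom diagonal followed by the map that classifies the determinant of the tautological bundle.

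\begin{lemma}\label{lem:cap}
The cap product with $c_1(\det)$ acts on $B$ as $D$. Consequently $\psi_*(x)=\sum_kD^kx\otimes\beta_k$.
\end{lemma}

\begin{proof}
Under the Thom isomorphism, the monomial $b_{i_1}\cdots b_{i_n}$ is the image of $\beta_{i_1}\otimes\dots\otimes\beta_{i_n}$ under the direct sum map $(\PP^\infty)^n\to\Gr_n$. The class $c_1(\det\gamma_n)$ pulls back to $z_1+\dots+z_n$, and $z\cap\beta_i=\beta_{i-1}$. This proves the first claim. The coefficient of $\beta_k$ in $\psi_*(x)$ is $c_1(\det)^k\cap x$ by the definition of the cap product.
\end{proof}

\begin{lemma}\label{lem:homology}
The module $\EM\Lambda\wedge\V$ is split, and $j$ identifies $h_*(\V)$ with $\ker D^2\subset B$. Under this identification $\delta$ acts as $\pm D$.
\end{lemma}

\begin{proof}
The definition of $\gamma_n^{\SL}$ gives Gysin cofiber sequences
\[ \Th(\gamma_n^{\SL})\to\Th(\gamma_n)\to\Th(\gamma_n\oplus\det\gamma_n), \]
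compatible as $n$ varies, in which the second map is the zero section of $\det\gamma_n$. Pass to the colimit, smash with $\EM\Lambda$, and apply the Thom isomorphism for the determinant. The result is a cofiber sequence
\[ \EM\Lambda\wedge\MSL\to\EM\Lambda\wedge\MGL\xrightarrow{c_1(\det)\cap-}\Sigma^{2,1}\EM\Lambda\wedge\MGL. \]
Its second map is a map of split modules that induces the surjection $D$, so it has a section. Hence $\EM\Lambda\wedge\MSL$ is split and $h_*(\MSL)=\ker D$.

The module $\EM\Lambda\wedge\PP^2$ is split with basis $\beta_1,\beta_2$. Thus $\EM\Lambda\wedge\V$ is split, and $h_*(\V)$ consists of the elements $x\otimes\beta_1+y\otimes\beta_2$ with $x,y\in\ker D$. Such an element is sent by $j$ to $w=x+b_1y$, and by $\delta$ to $\pm y\otimes\beta_1$. The first assignment is a bijection onto $\ker D^2$, with inverse given by $y=Dw$ and $x=w-b_1Dw$. Both claims follow.
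\end{proof}

\subsection{The telescope}

\begin{lemma}\label{lem:theta}
There is a map $\theta\colon\MGL\to\MGL$ that induces $\Theta$ on $B$. In particular $\Theta(L)\subset L$, and $\theta$ acts on $\sigma_*(\MGL)=L$ as $\Theta$.
\end{lemma}

\begin{proof}
Put $\omega(u)=\frac{\partial G}{\partial v}(u,0)$ and let $\bar u$ be the formal inverse of $u$ for $G$. The series $g=\omega(\bar u)$ is an element of $\MGL^{0,0}(\PP^\infty)$. Define
\[ \theta\colon\MGL\xrightarrow{\psi}\MGL\wedge\PP^\infty_+\xrightarrow{1\wedge g}\MGL\wedge\MGL\to\MGL. \]
Over $B$ we have $G(f(z),f(z'))=f(z+z')$. Hence $\bar u=f(-z)$, and differentiating at $z'=0$ gives $\omega(f(z))=f'(z)$. The image of $g$ in $\EM\Lambda\wedge\MGL$-cohomology is therefore $f'(-z)$. Its coefficient of $z^k$ is
\[ g_*(\beta_k)=(-1)^k(k+1)b_k. \]
By Lemma \ref{lem:cap}, $\theta_*x=\sum_kg_*(\beta_k)D^kx=\Theta x$. The remaining claims follow from the naturality of \eqref{eq:hur}.
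\end{proof}

\begin{proposition}\label{prop:V}
There are isomorphisms of $\EM\Lambda$-modules $\slice_q(\V)\cong\Sigma^{2q,q}\EM W_q$, under which $\delta$ acts on $\sigma_*(\V)=W$ as $\pm D$. In particular $D(W)\subset W$.
\end{proposition}

\begin{proof}
Let $\T=\operatorname{colim}(\MGL\xrightarrow{\theta}\MGL\xrightarrow{\theta}\cdots)$, an effective spectrum, and consider the composite
\[ \V\xrightarrow{j}\MGL\to\T. \]
Apply Lemma \ref{lem:formal}(2) to $\EM\Lambda\wedge\MGL$ and the decomposition \eqref{eq:decomp} of $B$. By Lemma \ref{lem:homology}, it shows that $\EM\Lambda\wedge\V\to\EM\Lambda\wedge\T$ is an isomorphism. So $\slice_q(\V)\cong\slice_q(\T)$ by Lemma \ref{lem:formal}(1).

Next apply Lemma \ref{lem:formal}(2) to $\slice_q(\MGL)$, which is split by Theorem \ref{thm:MGL}, and the decomposition \eqref{eq:decomp} of $L$. Since $\slice_q$ commutes with colimits, the summand $\Sigma^{2q,q}\EM W_q$ of $\slice_q(\MGL)$ maps isomorphically to $\slice_q(\T)$. This gives the required isomorphism.

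By Lemma \ref{lem:homology} and the naturality of \eqref{eq:hur}, the map $j_*\colon\sigma_q(\V)\to L_q$ lands in $L_q\cap\ker D^2=W_q$. Both $\sigma_q(\V)$ and $W_q$ map bijectively to $\sigma_q(\T)$, so $j_*\colon\sigma_q(\V)\to W_q$ is the identification just constructed. The Hurewicz map of $\V$ is therefore the inclusion $W\subset\ker D^2$. Now the action of $\delta$ is given by Lemma \ref{lem:homology}.
\end{proof}

\subsection{Return to the special linear cobordism spectrum}\label{sec:passage}

\begin{notation}
By Proposition \ref{prop:V}, $(W,D)$ is a chain complex. We write $Z_n(W)$ for its cycles and $H_n(W)$ for its homology in degree $n$.
\end{notation}

\begin{theorem}\label{thm:slices}
For every $q$ there is an isomorphism of $\EM\Lambda$-modules
\[ \slice_q(\MSL)\cong\Sigma^{2q,q}\EM Z_q(W)\oplus\bigoplus_{i=1}^q\Sigma^{2q-i,q}\EM H_{q-i}(W). \]
\end{theorem}

\begin{proof}
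The negative slices of $\MSL$ vanish. By \eqref{eq:cofiber} and Proposition \ref{prop:V} there are cofiber sequences
\[ \slice_q(\MSL)\to\Sigma^{2q,q}\EM W_q\to\Sigma^{2,1}\slice_{q-1}(\MSL). \]
Induction on $q$ shows that Lemma \ref{lem:formal}(3) applies to $\slice_q(\MSL)$, and that the groups $A_q^i=\pi_{2q-i,q}\slice_q(\MSL)$ vanish for $i<0$. The long exact sequence thus reduces to
\[ 0\to A_q^0\to W_q\to A_{q-1}^0\to A_q^1\to0,\qquad A_{q-1}^i\cong A_q^{i+1}\quad(i\geq1). \]
The composite $W_q\to A_{q-1}^0\hookrightarrow W_{q-1}$ is induced by $\delta$, so it equals $\pm D$. Hence $A_q^0=Z_q(W)$ for all $q$. It follows that $A_q^1=H_{q-1}(W)$, and then $A_q^i=H_{q-i}(W)$ for all $i\geq1$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:cap}, $W$ consists of the cobordism classes whose Chern numbers with a factor $c_1^2$ all vanish. The calculation in Lemma \ref{lem:theta}, with $-\bar u$ in place of $g$, shows that the operation attached to $-c_1(\det^\vee)$ acts as $\sum_k(-1)^kb_kD^{k+1}$. On $W$ this is $D$. So up to the sign of the differential, $(W,D)$ is the Conner--Floyd complex tensored with $\Lambda$, and Theorem \ref{thm:slices} is the formula of \cite[Theorem 3.9(1)]{NRZ}. As noted there, its groups form the $\Lambda$-localized Adams--Novikov $E_2$-page of $\mathbf{MSU}$, by \cite[Proposition 5.3]{CLP}.
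\end{remark}

\section{Computation of the Conner--Floyd homology}\label{sec:CF}

It remains to determine the groups in Theorem \ref{thm:slices}. The answer is due to Conner and Floyd \cite{CF}, and we derive it from Lazard's theorem.

Since $L\otimes\QQ=B\otimes\QQ$ and $D$ is surjective on $B$, we have
\begin{equation}\label{eq:ranks}
Z_n(W)\cong\Lambda^{p(n)-p(n-1)},\qquad W_n\cong\Lambda^{p(n)-p(n-2)}.
\end{equation}
The element $x_1=2b_1$ is the coefficient of $uv$ in $G$, so it lies in $W$. If $y$ is a cycle, then $x_1y\in W$ and $D(x_1y)=2y$. Therefore
\begin{equation}\label{eq:two}
2H_*(W)=0.
\end{equation}
For $e=2$ this gives $H_*(W)=0$. We assume $e\neq2$ in the next three statements and their proofs.

\subsection{Generators modulo two}
Let $P_i\in L_i$ be the coefficient of $u^i$ in $1/\omega(u)=(f^{-1})'(u)$. Then
\[ P_1=-2b_1,\qquad P_2=6b_1^2-3b_2,\qquad \mu(P_i)=-(i+1). \]

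\begin{lemma}\label{lem:subring}
The map $W/2\to L/2$ is injective and its image is a subring. The differential $d$ induced by $D$ on $W/2$ satisfies
\begin{equation}\label{eq:leibniz}
d(xy)=x\,dy+y\,dx+x_1\,dx\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Injectivity holds because $L/W$ embeds in $B$ via $D^2$ and so is torsion free. The element $\varepsilon=P_1^2-P_2=3b_2-2b_1^2$ of $L$ has $D\varepsilon=-b_1$. For $x,y\in W$ we get
\[ D(xy+2\varepsilon\,Dx\,Dy)=x\,Dy+y\,Dx-x_1\,Dx\,Dy, \]
and $D$ kills the right side. So $xy+2\varepsilon\,Dx\,Dy$ is an element of $W$ congruent to $xy$ modulo $2L$, and \eqref{eq:leibniz} follows.
\end{proof}

For even $n\geq4$, let $i$ be the largest power of $2$ smaller than $n$. Define elements of $W$ by
\[ x_n=\Theta(P_iP_{n-i}),\qquad x_{n-1}=Dx_n. \]

\begin{lemma}\label{lem:poly}
The ring $W/2$ is the polynomial ring $\FF_2[x_1,x_3,x_4,x_5,\dots]$.
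\end{lemma}

\begin{proof}
There are $p(n)-p(n-2)$ partitions of $n$ with no part equal to $2$. By \eqref{eq:ranks} and Lemma \ref{lem:subring}, it suffices to show that the $x_m$ are algebraically independent in $L/2$.

For $x\in B_n$ put $\kappa(x)=D^nx\in\Lambda$. The ring homomorphism $B\to\QQ[t]$ with $b_k\mapsto t^k/k!$ turns $D$ into $d/dt$, so it sends $x$ to $\kappa(x)t^n/n!$. Thus $\kappa$ of a product is the product of the values of $\kappa$ on the factors, times the multinomial coefficient of their degrees. The same homomorphism sends $f$ to $z\exp(tz)$, whose inverse series is $\sum_{m\geq1}(-mt)^{m-1}u^m/m!$. Hence $\kappa(P_k)=(-k-1)^k$, which is odd for even $k$.

Let $n$ and $i$ be as above and put $y=P_iP_{n-i}$. Both $i$ and $n-i$ are even and positive, so $y$ and $Dy$ are decomposable in $B$. Only the last terms in the definition of $\Theta y$ and in \eqref{eq:DTheta} contribute to $\mu$, and we obtain
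\[ \mu(x_n)=(n+1)\kappa(y),\qquad\mu(x_{n-1})=\kappa(y). \]
Both numbers have the $2$-adic valuation of $\binom ni$. This is $1$ if $n$ is a power of $2$, and $0$ otherwise. By \eqref{eq:lazard}, the $x_m$ with $m\notin\{2,4,8,\dots\}$, together with $P_2,P_4,P_8,\dots$, are polynomial generators of $L_{(2)}$. Let $R\subset L/2$ be the polynomial subring generated by these $x_m$.

Now let $n\geq4$ be a power of $2$, and expand $x_n$ in these generators:
\[ x_n=\alpha P_n+\beta P_{n/2}^2+(\text{other monomials}). \]
Applying $\mu$ shows that $v_2(\alpha)=1$. The valuation of a multinomial coefficient $n!/(n_1!\cdots n_r!)$ is the total number of ones in the binary expansions of $n_1,\dots,n_r$, minus one. It is at least $2$ unless the partition is $(n)$ or $(n/2,n/2)$. Since $D^2x_n=0$, we find
\[ 0=\kappa(x_n)\equiv\alpha\,\kappa(P_n)+\beta\binom{n}{n/2}\kappa(P_{n/2})^2\equiv2+2\beta\pmod4. \]
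So $\beta$ is odd. Modulo $2$, the element $x_n$ therefore lies in $R[P_2,P_4,\dots,P_{n/2}]$ and has degree two in $P_{n/2}$. It is thus transcendental over the subring generated by $R$ and the earlier variables $P_{2^r}$, $2\leq 2^r<n/2$. That subring contains all $x_{2^r}$ with $4\leq2^r<n$. Algebraic independence follows by induction on $n$.
\end{proof}

\subsection{The homology groups}

\begin{theorem}[Conner--Floyd]\label{thm:CF}
The group $H_m(W)$ vanishes for odd $m$, and $H_{2n}(W)\cong(\Z/2)^{p(\lfloor n/2\rfloor)}$.
\end{theorem}

\begin{proof}
In $W/2$ we have $dx_1=0$, $dx_{2k}=x_{2k-1}$ and $dx_{2k-1}=0$ for $k\geq2$. By \eqref{eq:leibniz}, the cycles form a subring over which $d$ is linear, and the elements
\[ y_k=x_{2k}^2+x_1x_{2k-1}x_{2k}\qquad(k\geq2) \]
are cycles. Giving the source the zero differential, we obtain a map
\[ \varphi\colon\FF_2[x_1,y_2,y_3,\dots]\to W/2 \]
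of complexes on which $x_1$ acts injectively.

Modulo $x_1$, the differential is a derivation. By Lemma \ref{lem:poly}, the target then becomes the tensor product of the complexes $\FF_2[x_{2k-1},x_{2k}]$, in which $d(x_{2k-1}^ax_{2k}^b)=b\,x_{2k-1}^{a+1}x_{2k}^{b-1}$. The homology of such a factor is $\FF_2[x_{2k}^2]$. By the K\"unneth formula, $\varphi$ is a quasi-isomorphism modulo $x_1$. So $x_1$ acts bijectively on the homology of the cone of $\varphi$. This homology is bounded below and $x_1$ raises degrees, so it vanishes. Hence $H_*(W/2)\cong\FF_2[x_1,y_2,y_3,\dots]$, with $y_k$ in degree $4k$.

By \eqref{eq:two} there are exact sequences $0\to H_m(W)\to H_m(W/2)\to H_{m-1}(W)\to0$. Consequently
\[ \sum_m\dim_{\FF_2}H_m(W)\,t^m=\frac1{(1+t)(1-t)}\prod_{k\geq2}\frac1{1-t^{4k}}=(1+t^2)\sum_{k\geq0}p(k)t^{4k}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:slices}. Its first summand is given by \eqref{eq:ranks}. If $e=2$, the other summands vanish by \eqref{eq:two}, and $\Lambda/2=0$. If $e\neq2$, Theorem \ref{thm:CF} leaves the indices $i=q-2n$ with $0\leq n<q/2$, and each contributes $\Sigma^{q+2n,q}\EM(\Lambda/2)^{p(\lfloor n/2\rfloor)}$.
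\end{proof}

\end{document}
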